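\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Otilde}{\widetilde{\mathcal{O}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\depth}{\mathrm{depth}}

\title{Pattern-Sparse Tree Decompositions by Reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marx, Pilipczuk, and Pilipczuk showed how to sample an induced subgraph of an $n$-vertex $H$-minor-free graph, along with a tree decomposition of width $\Otilde(k)$, so that any fixed set of $k$ vertices survives and meets every bag in $\Otilde(\sqrt k)$ vertices with probability $2^{-\Otilde(\sqrt k)}n^{-\Oh(1)}$. We give a short, self-contained proof with better bounds. The width is $\Oh_H(k)$, each bag contains $\Oh_H(\sqrt k\log k)$ vertices of the set, and the success probability is at least $1/(2n^2)$. The proof combines an Alon--Seymour--Thomas argument with multiplicative weights, and uses no structure theory.

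The same algorithm also gives their version for distance-$d$ neighborhoods in $K_{3,h}$-minor-free graphs, with the same improved bounds.
\end{abstract}

\section{Introduction}

Many NP-hard problems that ask for a set of $k$ vertices can be solved in time $2^{\Otilde(\sqrt k)}n^{\Oh(1)}$ on planar graphs, and often on all graphs excluding a fixed minor. Bidimensionality~\cite{DFHT} explains this when a large grid minor already determines the answer. For directed or weighted problems a grid minor says little, and other methods are needed.

Fomin et al.~\cite{FLMPPS} treated connected solutions in apex-minor-free graphs. They sample a subgraph of treewidth $\Otilde(\sqrt k)$ that contains the solution with probability $2^{-\Otilde(\sqrt k)}n^{-\Oh(1)}$. Nederlof~\cite{Ned} handled disconnected solutions in planar graphs. He observed that dynamic programming can afford separators of size $k^{\Oh(1)}$, provided that they contain only $\Otilde(\sqrt k)$ vertices of the solution. Bentert, Fomin, and Golovach~\cite{BFG} developed this into a framework for weighted planar problems. For minor-free graphs, Marx, Pilipczuk, and Pilipczuk proved the following.

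\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{MPP}}]\label{thm:old}
Fix a graph $H$. From an $n$-vertex $H$-minor-free graph $G$ and an integer $k\ge2$, one can sample in polynomial time an induced subgraph $G'$ and a tree decomposition of $G'$ of width $\Oh_H(k\log k)$ with the following guarantee. For each set $Z$ of at most $k$ vertices, with probability $k^{-\Oh_H(\sqrt k\log k)}n^{-\Oh_H(1)}$ the graph $G'$ contains $Z$ and each bag has $\Oh_H(\sqrt k\log^2k)$ vertices of $Z$.

If $H=K_{3,h}$ and $d\ge 1$ is fixed, the same holds with the distance-$d$ neighborhood $N^d_G[Z]$ in place of $Z$, with $\log^6k$ in place of $\log^2k$, and with constants depending also on $d$.
\end{theorem}

Their proof uses the Graph Minor Structure Theorem, product structure~\cite{DJMMUW}, Baker's layering, and a duality between separator chains and almost disjoint paths. These feed a randomized separator improvement procedure, which is called from a recursion with five modes.

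\paragraph{Our results.}
We give a proof that needs none of these ingredients. Its only external tools are algorithms for shortest paths and minimum cuts. It also improves all three bounds.

\begin{theorem}\label{thm:main}
Fix a graph $H$. From an $n$-vertex $H$-minor-free graph $G$ and an integer $k\ge2$, one can sample in polynomial time an induced subgraph $G'$ and a tree decomposition of $G'$ of width $\Oh_H(k)$ with the following guarantee. For each set $Z\subseteq V(G)$ with $|Z|\le k$, with probability at least $1/(2n^2)$ we have $Z\subseteq V(G')$ and each bag has $\Oh_H(\sqrt k\log k)$ vertices of $Z$.
\end{theorem}

\begin{theorem}\label{thm:main-d}
Fix integers $d,h\ge1$. From an $n$-vertex $K_{3,h}$-minor-free graph $G$ and an integer $k\ge2$, one can sample in polynomial time an induced subgraph $G'$ and a tree decomposition of $G'$ of width $\Oh_{d,h}(k)$ with the following guarantee. For each set $Z\subseteq V(G)$ with $|Z|\le k$, with probability at least $1/(2n^2)$ we have $N^d_G[Z]\subseteq V(G')$ and each bag has $\Oh_{d,h}(\sqrt k\log k)$ vertices of $N_G^d[Z]$.
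\end{theorem}

The constants in Theorem~\ref{thm:main} are $\Oh(|V(H)|^4)$ for the width and $\Oh(|V(H)|^4\log|V(H)|)$ for the intersection with $Z$. In Section~\ref{sec:apex} we also extend Theorem~\ref{thm:main-d} to apex-minor-free graphs, a case left open in~\cite{MPP}. That extension is the only place where we rely on a cited structural theorem.

\paragraph{Origins of the ideas.}
Our starting point is a balanced separator whose cost is bounded by the Euclidean norm of the vertex costs. Djidjev~\cite{Dji} proved that planar graphs have such separators. Marx, Pilipczuk, and W\k{e}grzycki~\cite{MPW} recently proved the corresponding bound on weighted treewidth for $H$-minor-free graphs, and a version with balls for apex-minor-free graphs, by way of the Structure Theorem. Our separator statement, Theorem~\ref{thm:cheap}, can be deduced from their results. We prove it directly, by adapting the argument of Alon, Seymour, and Thomas~\cite{AST}.

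Our main observation is that reweighting turns such separators into pattern-sparse ones. The reweighting scheme is the standard one~\cite{AHK,Cla}. Dvo\v{r}\'ak~\cite{Dvo} earlier used cheap separators with a few exceptional vertices to obtain random deletion sets that rarely contain any given vertex. Splitting a separator into a small part, a sparse part, and a discarded part goes back to Nederlof~\cite{Ned}.

Four further ideas come from~\cite{MPP}: charging failure only to subproblems that meet the pattern, treating the boundary of a subproblem as a known part of the pattern, forcing old vertices out of the boundary, and using exponential weights to keep a minimum separator from crowding around one vertex.

\subsection{Algorithmic applications}

Theorems~\ref{thm:main} and~\ref{thm:main-d} imply Theorem~\ref{thm:old}, so they support all the applications in~\cite[Section 1.1]{MPP}. These include directed paths and cycles, packing problems, densest subgraphs, and partial domination. Now $\Oh(n^2)$ samples suffice for constant success probability. If the dynamic program has $k^{\Oh(1)}$ states per solution vertex in a bag, the total running time is $2^{\Oh(\sqrt k\log^2k)}n^{\Oh(1)}$.

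\section{Overview}

\paragraph{Cheap separators.}
Give the vertices weights $w(v)$ summing to $1$, and let the cost of $v$ be $\sqrt{w(v)}$. Between any two terminals there is either a path of cost at most $1$ or a cut of cost at most $1$. We try to build a clique minor, using cheap paths to join branch sets and cheap cuts to renew their boundaries. The attempt must fail, and when it does we have a balanced separator $S$ of cost $\Oh(1)$.

\paragraph{Moving from costs to patterns.}
Sort the vertices of $S$ into three groups, using thresholds of order $1/k$ and $1/\sqrt k$ on the cost. The bound $\sum_{v\in S}\sqrt{w(v)}=\Oh(1)$ gives the following.
\begin{itemize}[noitemsep]
\item The cheapest group has total weight $\Oh(1/k)$. We delete it.
\item The middle group has $\Oh(k)$ vertices and total weight $\Oh(1/\sqrt k)$.
\item The most expensive group has $\Oh(\sqrt k)$ vertices.
\end{itemize}
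Now double the weights in the first group, multiply those in the second by $1+1/\sqrt k$, and repeat. The total weight grows by a factor of only $1+\Oh(1/k)$ per round. In contrast, the product of the weights on $Z$ doubles whenever we delete a vertex of $Z$ or put $\sqrt k$ of them in the middle group. So a random round is unlikely to do either.

\paragraph{The main algorithm.}
We apply this sampler recursively. The subproblems at one depth are disjoint, so they all succeed with probability at least $1/2$, and there are $\Oh(\log n)$ depths. The measure that we balance grows by a factor of $3/2$ with each level. This single rule bounds the depth, the size of the boundary, and the time a vertex can stay in the boundary.

\paragraph{Extending to $d\ge1$.}
The cost of $v$ becomes the square root of the weight of its distance-$d$ neighborhood. The algorithm is otherwise unchanged. Only the existence of a cheap path or a cheap cut needs a new proof, which is given in Section~\ref{sec:distance}. A reader interested only in Theorem~\ref{thm:main} can skip that section.

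\section{Preliminaries}

Graphs are finite, simple, and undirected. The input graph $G$ has vertex set $V$, and $n=|V|\ge1$. We write $N^d[A]$ for the set of vertices at distance at most $d$ from $A$ in $G$, and $N(A)=N^1[A]\setminus A$. For a function $f$ on vertices, $f(A)=\sum_{v\in A}f(v)$.

A set is \emph{connected} if it is nonempty and induces a connected subgraph. Components are identified with their vertex sets. Two disjoint sets are \emph{adjacent} if an edge joins them. An \emph{$(s,t)$-separator} is a set that avoids $s$ and $t$ and meets every $(s,t)$-path. In a rooted forest, roots have depth $0$.

A \emph{tree decomposition} assigns a \emph{bag} of vertices to each node of a tree, so that each edge lies within some bag and the bags containing any given vertex form a nonempty subtree. Its \emph{width} is the largest bag size minus one.

Throughout, fix integers $d\ge0$ and $h\ge1$, and put $m=h+3$. We call $G$ \emph{admissible} if either
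\begin{itemize}[noitemsep]
\item $d=0$ and $G$ is $K_h$-minor-free, or
\item $d\ge1$ and $G$ is $K_{3,h}$-minor-free.
\end{itemize}
Admissible graphs are $K_m$-minor-free. Theorem~\ref{thm:main} corresponds to $d=0$ and $h=|V(H)|$.

A \emph{measure} is a function $\mu\colon V\to\mathbb Q_{\ge0}$. A set $A$ is \emph{heavy} if $\mu(A)>\mu(V)/2$, and $S$ is a \emph{$\mu$-balanced separator} if $G-S$ has no heavy component. A \emph{weight function} is a function $w\colon V\to\mathbb Q_{>0}$ with $w(V)\le1$. It defines the \emph{cost}
\[
c_w(v)=\sqrt{w(N^d[v])}\in(0,1].
\]

\section{Path/cut duality}

We begin with a form of the classical length--width inequality; see Duffin~\cite{Duf}.

\begin{lemma}\label{lem:lw}
Let $s,t$ be distinct vertices of a graph $J$, and let the other vertices have costs $c(v)\ge0$ with $\sum_v c(v)^2\le1$. Then there is an $(s,t)$-path whose inner vertices have total cost at most $1$, or an $(s,t)$-separator of cost at most $1$.
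\end{lemma}

\begin{proof}
Suppose there is no such path. For $v$ reachable from $s$ in $J-t$, let $\delta(v)$ be the least cost of an $(s,v)$-path in $J-t$, counting $v$ but not $s$. For $\rho\in(0,1]$, put
\[
S_\rho=\{v\ne s:\ \delta(v)-c(v)<\rho\le\delta(v)\}.
\]
On any $(s,t)$-path, the vertex before $t$ has $\delta>1$. Let $v$ be the first vertex of the path with $\delta(v)\ge\rho$, and let $u$ be its predecessor. Then $\delta(v)-c(v)\le\delta(u)<\rho$, so $v\in S_\rho$. Thus $S_\rho$ is an $(s,t)$-separator.

For uniformly random $\rho$, a vertex $v$ belongs to $S_\rho$ with probability at most $c(v)$. Hence the expected cost of $S_\rho$ is at most $\sum_vc(v)^2\le1$.
\end{proof}

We will use this between branch sets of a partial clique minor.

\begin{definition}
A \emph{configuration} in $G$ consists of disjoint connected sets $X_1,\dots,X_m$ and a component $C$ of $G-\bigcup_l X_l$. Let $X_i$ and $X_j$ be distinct and nonadjacent. An \emph{$(i,j)$-link} is the vertex set of a path in $G[C]$ from $N(X_i)$ to $N(X_j)$. An \emph{$(i,j)$-cut} is a subset of $C$ that meets every $(i,j)$-link.
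\end{definition}

Put $L=1$ if $d=0$, and $L=4^{d+1}hm$ if $d\ge1$.

\begin{lemma}\label{lem:dual}
Let $G$ be admissible and let $w$ be a weight function. For every configuration and any two nonadjacent sets $X_i,X_j$ in it, there is an $(i,j)$-link or an $(i,j)$-cut $S$ with $c_w(S)\le L$.
\end{lemma}

\begin{proof}[Proof for $d=0$]
Here $\sum_vc_w(v)^2=w(V)\le1$. Apply Lemma~\ref{lem:lw} to $G[C\cup X_i\cup X_j]$ with $X_i$ and $X_j$ contracted to $s$ and $t$.
\end{proof}

\subsection{Distance version}\label{sec:distance}

For $d\ge1$ the sum of squared costs can be large. We therefore group the vertices into trees and apply Lemma~\ref{lem:lw} to whole trees. The grouping is a Vitali-type packing of balls followed by a weighted Voronoi partition, and it works in any graph.

\begin{lemma}\label{lem:forest}
For every graph $G$ and weight function $w$, there are a rooted spanning forest $F$ of $G$ and numbers $r(T)>0$, one for each tree $T$ of $F$, such that $\sum_Tr(T)^2\le1$ and
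\begin{equation}\label{eq:decay}
c_w(v)\le4^d\,2^{-\depth(v)}\,r(T)\qquad\text{for every tree $T$ and every $v\in V(T)$.}
\end{equation}
\end{lemma}

\begin{proof}
Scan the vertices in order of nonincreasing cost. Select $v$ if $N^d[v]$ is disjoint from $N^d[u]$ for all previously selected $u$. The set $U$ of selected vertices satisfies $\sum_{u\in U}c_w(u)^2\le w(V)\le1$. Moreover, each vertex $v$ is within distance $2d$ of some $u\in U$ with $c_w(u)\ge c_w(v)$. Therefore
\[
g(v)=\max_{u\in U}\,2^{-\dist(u,v)}c_w(u)\qquad\text{satisfies}\qquad 0<c_w(v)\le4^dg(v).
\]
If the maximum is attained at $u=v$, make $v$ a root. Otherwise, let the parent of $v$ be the next vertex on a shortest path from $v$ to a maximizer $u$. The value of $g$ at the parent is at least $2g(v)$, so this defines a forest. For the tree $T$ with root $u$, set $r(T)=c_w(u)=g(u)$. Then $g(v)\le2^{-\depth(v)}r(T)$ on $T$, which gives~\eqref{eq:decay}.
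\end{proof}

The next lemma turns a separator made of whole trees into one that uses few vertices at each depth.

\begin{lemma}\label{lem:thin}
Let $J$ be $K_{3,h}$-minor-free, and let $F$ be a rooted forest in $J$ such that $V(F)$ is an $(s,t)$-separator. Then some $(s,t)$-separator $S\subseteq V(F)$ has at most $2h$ vertices at each depth of each tree of $F$.
\end{lemma}

\begin{proof}
Choose an $(s,t)$-separator $S\subseteq V(F)$ that minimizes $\Phi(S)=\sum_{v\in S}3^{\depth(v)}$. Let $A$ be the set of vertices of $S$ at depth $i$ in one tree. We may assume that $i\ge1$ and $A\ne\emptyset$. Let $P$ be the set of proper ancestors of vertices of $A$. Then $P$ is connected and disjoint from $A$, every vertex of $A$ has a neighbor in $P$, and
\[
\Phi(P)\le|A|(1+3+\dots+3^{i-1})\le 3^i|A|/2 .
\]

Choose an inclusion-minimal $A'\subseteq A$ such that $S'=(S\setminus A)\cup P\cup A'$ is an $(s,t)$-separator. Each vertex of $A'$ lies on an $(s,t)$-path that meets $S'$ in no other vertex. It therefore has a neighbor in the component of $J-S'$ containing $s$, a neighbor in the component containing $t$, and a neighbor in $P$. Contracting these three sets gives a $K_{3,|A'|}$-minor, so $|A'|<h$. By the choice of $S$,
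\[
0\le\Phi(S')-\Phi(S)\le3^i\bigl(-|A|+|A|/2+|A'|\bigr).
\]
Hence $|A|\le2|A'|<2h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual} for $d\ge1$]
Assume $(i,j)=(1,2)$. Obtain $G^*$ from $G[C\cup X_1\cup\dots\cup X_m]$ by contracting each $X_l$ to a vertex $x_l$. As a minor of $G$, this graph is $K_{3,h}$-minor-free.

The forest $F$ of Lemma~\ref{lem:forest} yields a rooted spanning forest $F^*$ of $G^*$ as follows. Each $x_l$ is the root of a tree $T_l$, and we set $r(T_l)=1$. Each vertex of $C$ keeps its parent, if it has one, except that a parent in $X_l$ is replaced by $x_l$. Trees rooted in $C$ keep their value of $r$. For a vertex of $C$, the depth has not increased and the value $r$ of its tree has not decreased. So~\eqref{eq:decay} still holds on $C$. Summing over depths, for every tree $T$ of $F^*$,
\begin{equation}\label{eq:sum}
c_w(A)\le2\cdot4^d\,b\,r(T)\quad\text{if $A\subseteq C\cap V(T)$ has at most $b$ vertices at each depth.}
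\end{equation}

Delete $T_3,\dots,T_m$ from $G^*$, and contract every other tree $T$ to a vertex of cost $r(T)$. Apply Lemma~\ref{lem:lw} with terminals $T_1$ and $T_2$.

Suppose we get a path. The values $r$ of its trees, including $T_1$ and $T_2$, sum to at most $3$. Join $x_1$ to $x_2$ in $G^*$ through these trees, using a path of $F^*$ within each. Such a path has at most two vertices at each depth of each tree. Its inner vertices form a $(1,2)$-link, which costs at most $12\cdot4^d\le L$ by~\eqref{eq:sum}.

Suppose we get a separator. Its trees, together with $T_3,\dots,T_m$, form a forest whose vertex set is an $(x_1,x_2)$-separator in $G^*$. Their values $r$ sum to at most $m$. Let $S$ be the separator that Lemma~\ref{lem:thin} finds in this forest. Then $S\cap C$ is a $(1,2)$-cut, and by~\eqref{eq:sum} it costs at most $2\cdot4^d\cdot2h\cdot m=L$.
\end{proof}

\section{Separator sampling process}

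\subsection{Cheap separators}

Put $\gamma=2(m^2+1)L$.

\begin{theorem}\label{thm:cheap}
Given an admissible graph $G$, a weight function $w$, and a measure $\mu$, one can compute in polynomial time a $\mu$-balanced separator whose cost under $c_w$ is at most $\gamma$.
\end{theorem}

\begin{proof}
To work with rational numbers, round each $c_w(v)$ up to a power of two and call the result $c(v)$. In this proof, costs refer to $c$. Put $\lambda=2L$. Each vertex costs at most $\lambda$, and Lemma~\ref{lem:dual} provides links or cuts of cost at most $\lambda$.

If $G$ has no heavy component, return $\emptyset$. Otherwise, we maintain a sequence $X_1,\dots,X_t$ of $t\le m$ disjoint connected sets and a heavy component $C$ of $G-\bigcup_jX_j$. Let $a_j\le m-1$ be the number of indices $i<j$ such that $X_i$ is not adjacent to $X_j$. The invariant is
\begin{equation}\label{eq:inv}
c\bigl(X_j\cap N(C)\bigr)\le(m-a_j)\lambda\qquad\text{for all }j.
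\end{equation}
Initially $t=0$ and $C$ is the heavy component of $G$.

\paragraph{One step.}
Discard the sets that are not adjacent to $C$, keeping the order of the others. The set $C$ remains a component and no $a_j$ increases, so~\eqref{eq:inv} is preserved. Next, choose a nonempty set $S\subseteq C$ with $c(S)\le\lambda$ as follows.
\begin{itemize}[noitemsep]
\item If $t<m$, let $S$ consist of any one vertex of $C$.
\item If $t=m$, then some $X_i$ and $X_j$ with $i<j$ are nonadjacent, because $G$ has no $K_m$-minor. Compute a cheapest $(i,j)$-link and a cheapest $(i,j)$-cut, and let $S$ be the cheaper of the two. A link exists because $C$ is adjacent to both sets, so the cut is nonempty.
\end{itemize}

If $G[C]-S$ has no heavy component, return $N(C)\cup S$. This set costs at most $(m^2+1)\lambda=\gamma$ by~\eqref{eq:inv}. It is balanced, since each remaining component is either a component of $G[C]-S$ or disjoint from the heavy set $C$.

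Otherwise, let $C'$ be the heavy component of $G[C]-S$. We replace $C$ by $C'$ and update the sequence according to how $S$ was chosen.
\begin{description}
\item[Single vertex.] Append $X_{t+1}=S$. It satisfies~\eqref{eq:inv} because $c(S)\le\lambda$.
\item[Link.] Add $S$ to $X_j$, which stays connected and becomes adjacent to $X_i$. The left side of~\eqref{eq:inv} grows by at most $\lambda$, and $a_j$ drops by at least one.
\item[Cut.] Since $C'$ contains no link, it is nonadjacent to $X_l$ for some $l\in\{i,j\}$. Add to $X_l$ the set $S$ and all components of $G[C]-S$ that are adjacent to $X_l$. Costs are positive, so $S$ is an inclusion-minimal cut, and each $v\in S$ lies on a link that meets $S$ only in $v$. The part of this link between $X_l$ and $v$ is added to $X_l$, so the new $X_l$ is connected. It meets $N(C')$ only within $S$, so it satisfies~\eqref{eq:inv}.
\end{description}
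In each case the updated sets avoid $C'$ and cover $N(C')\subseteq N(C)\cup S$, so $C'$ is a component of the rest of the graph. An unchanged set gains no neighbors of the heavy component, and its value $a_j$ does not increase. Thus the invariant holds again. Since $|C'|<|C|$, there are at most $n$ steps.
\end{proof}

\subsection{Reweighting}\label{sec:reweight}

From now on, $k=p^2$ for a positive integer $p$, and $M=32\gamma^2k$. In the next theorem, $R$ is a known part of the pattern and $Z$ is an unknown part. The recursion will keep the vertices of $Q$ and delete those of $D$.

\begin{theorem}\label{thm:sample}
Given an admissible graph $G$, a measure $\mu$, and a set $R\subseteq V$ with $|R|\le M$, one can sample, in time polynomial in $k$ and the input size, a $\mu$-balanced separator $S$ and a partition $S=Q\uplus D$ with the following properties.
\begin{enumerate}[noitemsep]
\item Always $|Q|\le M/4$ and $D\cap R=\emptyset$.
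\item For every $Z\subseteq V$, with probability at least $1-|Z|/(2k)$,
\begin{equation}\label{eq:good}
D\cap N^d[R\cup Z]=\emptyset\qquad\text{and}\qquad|Q\cap N^d[R\cup Z]|\le9\gamma^2\sqrt k.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tau$ be the least power of two with $\tau\ge\max(1,8k\log_2n)$. We compute $\tau$ separators, one per round, and return one of them uniformly at random. We maintain numbers $y(v)$ for $v\in V$, all initially equal to $1$.

\paragraph{One round.}
Apply Theorem~\ref{thm:cheap} to $\mu$ and the weight function
\[
w(v)=\frac{y(v)}{2y(V)}+\frac{\mathbf 1_R(v)}{2M}.
\]
This gives a $\mu$-balanced separator $S$ with $c_w(S)\le\gamma$. Split it into
\begin{align*}
D&=\{v\in S:\ c_w(v)<1/(8\gamma k)\},\\
Q_1&=\{v\in S:\ 1/(8\gamma k)\le c_w(v)<1/(8\gamma p)\},\\
Q_2&=\{v\in S:\ 1/(8\gamma p)\le c_w(v)\},
\end{align*}
and put $Q=Q_1\cup Q_2$. The cost bound gives $|Q|\le8\gamma^2k=M/4$ and $|Q_2|\le8\gamma^2p$. Every $v\in N^d[R]$ has $c_w(v)\ge1/\sqrt{2M}=1/(8\gamma p)$, so
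\begin{equation}\label{eq:R}
S\cap N^d[R]\subseteq Q_2.
\end{equation}
This proves the first property.

Define a penalty $\varphi$ to be $1$ on $D$, $1/p$ on $Q_1$, and $0$ elsewhere. End the round by multiplying $y(z)$ by $1+\varphi(N^d[z])$ for every $z\in V$. These factors are rationals with denominator $p$ and value at most $n+1$, and the thresholds can be tested on squared costs. Hence all rounds together take polynomial time.

\paragraph{Analysis: the total grows slowly.}
By the choice of thresholds, $\varphi(v)c_w(v)\le1/(8\gamma k)$ for all $v$. Also $y(N^d[v])\le2y(V)c_w(v)^2$. So one round increases $y(V)$ by
\[
\sum_{z\in V}y(z)\varphi(N^d[z])=\sum_{v\in S}\varphi(v)\,y(N^d[v])\le2y(V)\sum_{v\in S}\varphi(v)c_w(v)^2\le\frac{2y(V)\,c_w(S)}{8\gamma k}\le\frac{y(V)}{4k}.
\]
As $n\le2^{\tau/(8k)}$ and $e\le2^{3/2}$, at the end we have $y(V)\le ne^{\tau/(4k)}\le2^{\tau/(2k)}$.

\paragraph{Analysis: few rounds are bad.}
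Fix $Z$, and call a round \emph{bad} if $\varphi(N^d[Z])\ge1$. In a round that is not bad, $D$ avoids $N^d[Z]$ and $|Q_1\cap N^d[Z]|<p$. Together with~\eqref{eq:R} and $|Q_2|\le8\gamma^2p$, this gives~\eqref{eq:good}.

The product $\prod_{z\in Z}y(z)$ starts at $1$ and never decreases. A bad round multiplies it by
\[
\prod_{z\in Z}\bigl(1+\varphi(N^d[z])\bigr)\ge1+\sum_{z\in Z}\varphi(N^d[z])\ge2.
\]
Its final value is at most $2^{|Z|\tau/(2k)}$. Hence at most a fraction $|Z|/(2k)$ of the rounds are bad.
\end{proof}

\section{The algorithm}

\subsection{Admissible graphs}\label{sec:recursion}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:main-d}]
Replace $k$ by the least perfect square that is at least $\min(k,n)$. The new value is at most $4\min(k,n)$ and still bounds $|Z|$. We use the usual recursion on a component and its boundary, as in~\cite{RS}.

\paragraph{The recursive procedure.}
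A call receives a nonempty set $C\subseteq V$, a set $R\subseteq V\setminus C$, and a measure $\mu$. The root call has depth $0$ and receives $C=V$, $R=\emptyset$, and $\mu\equiv M/n$. A call does the following.
\begin{enumerate}
\item Apply Theorem~\ref{thm:sample} to the whole graph $G$, with $\mu$ and $R$, obtaining $S=Q\uplus D$.
\item Create the bag $B=R\cup(Q\cap C)$, and mark the vertices of $D\cap C$ as \emph{deleted}.
\item For each component $C'$ of $G[C\setminus S]$, make a child call on $C'$, $R'=N(C')\cap B$, and
\[
\mu'(v)=\begin{cases}
1&\text{if }v\in R'\cap S,\\
\frac32\mu(v)&\text{if }v\in(C'\cup R')\setminus S,\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
The output is the subgraph $G'$ induced by the vertices that are never deleted, together with the recursion tree and its bags.

\paragraph{Analysis: invariants.}
Every call at depth $i$ satisfies the following.
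\begin{enumerate}[label=(I\arabic*),noitemsep]
\item Each vertex of $N(C)$ lies in $R$ or was deleted by a proper ancestor.
\item $\mu(v)=(3/2)^iM/n$ for all $v\in C$.
\item For each $v\in R$ there is $a\ge1$ such that $\mu(v)=(3/2)^{a-1}$ and $v$ belongs to the set $B\cap Q$ of the ancestor $a$ levels up.
\item $\mu(V)\le M$.
\end{enumerate}
By (I3) and (I4) we have $|R|\le M$, so Theorem~\ref{thm:sample} applies.

The invariants hold at the root. Consider a child of a call that satisfies them. Invariant (I1) follows from $N(C')\subseteq N(C)\cup(S\cap C)$, and (I2) is immediate. Since $D\cap R=\emptyset$, we have $R'\cap S\subseteq B\cap Q$. Also $R'\setminus S\subseteq R$. These two inclusions give (I3). For (I4), every vertex of $R'$ has a neighbor in $C'$, so $(C'\cup R')\setminus S$ is connected and lies in one component of $G-S$. Therefore
\[
\mu'(V)\le\frac32\cdot\frac M2+|Q|\le M.
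\]

By (I2) and (I4), the depth is at most $\log_{3/2}n$. The sets $C$ at any one depth are disjoint, so there are $\Oh(n\log n)$ calls and the running time is polynomial. Every bag has at most $M+M/4=40\gamma^2k$ vertices.

\paragraph{Analysis: the output is a tree decomposition.}
The calls with $v\in C$ form a path that starts at the root and ends at the unique call with $v\in C\cap S$. That call either deletes $v$ or puts it in its bag. Any other bag containing $v$ has $v\in R$, and then the parent bag contains $v$ too. So deleted vertices lie in no bag, and the bags containing any other vertex form a nonempty subtree.

For an edge $uv$ of $G'$, take a deepest call whose set $C$ contains an endpoint. Each endpoint in $C$ lies in $S$, and hence in $B$. An endpoint outside $C$ lies in $R\subseteq B$ by (I1).

\paragraph{Analysis: probability of success.}
Fix $Z$ with $|Z|\le k$. A call is \emph{successful} if~\eqref{eq:good} holds for it with $Z\cap C$ in place of $Z$. Condition on all choices made at depths less than $i$. This fixes the calls at depth $i$, and their sets $C$ are disjoint. By Theorem~\ref{thm:sample}, the probability that at least one of them fails is at most
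\[
\sum_C\frac{|Z\cap C|}{2k}\le\frac12.
\]
Hence all calls are successful with probability at least $2^{-1-\log_{3/2}n}\ge1/(2n^2)$. Assume from now on that this happens.

\paragraph{Analysis: intersection with the pattern.}
We show by induction on the depth that no call deletes a vertex of $N^d[Z]$, and that every call satisfies
\begin{equation}\label{eq:local}
N^d[Z]\cap(C\cup R)\subseteq N^d[R\cup(Z\cap C)].
\end{equation}
The inclusion is clear for vertices of $R$. For $v\in N^d[Z]\cap C$, take a path of length at most $d$ from $v$ to $Z$. If it stays in $C$, it ends in $Z\cap C$. Otherwise, its first vertex outside $C$ belongs to $N(C)\cap N^d[Z]$. By induction no proper ancestor deleted that vertex, so it lies in $R$ by (I1). This proves~\eqref{eq:local}. Since the call is successful, $D\cap C$ avoids $N^d[Z]$, which completes the induction. In particular, $N^d[Z]\subseteq V(G')$.

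By~\eqref{eq:good} and~\eqref{eq:local}, the set $B\cap Q$ of any call contains at most $9\gamma^2\sqrt k$ vertices of $N^d[Z]$. By (I4), the number $a$ in (I3) is at most $1+\log_{3/2}M$. So each bag is covered by the sets $B\cap Q$ of its own call and of at most $1+\log_{3/2}M$ ancestors. It therefore contains at most
\[
9\gamma^2\sqrt k\,\bigl(2+\log_{3/2}M\bigr)
\]
vertices of $N^d[Z]$. Since $M=32\gamma^2k$ and $\gamma$ depends only on $d$ and $h$, both theorems follow.
\end{proof}

\subsection{Lifting to apex-minor-free graphs}\label{sec:apex}

Sections~\ref{sec:reweight} and~\ref{sec:recursion} use admissibility only through Theorem~\ref{thm:cheap}, and they work for any positive integer $\gamma$ for which that theorem holds. This lets us enlarge the class of graphs by substituting a stronger separator theorem. Nothing above depends on this section.

An \emph{apex graph} is a graph that becomes planar after deleting one vertex. Given positive integer vertex lengths $\ell$, the \emph{ball} of radius $\rho$ around $u$ is the set of vertices joined to $u$ by a path $P$ with $\ell(V(P))\le\rho$.

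\begin{theorem}[{\cite[Theorems 1.1 and 1.3 combined]{MPW}}]\label{thm:mpw}
Fix an apex graph $H$. Given an $H$-minor-free graph $G$ with positive integer vertex lengths $\ell$, one can compute a tree decomposition of $G$ in time polynomial in $|E(G)|+\ell(V)$ with the following property. If $V$ can be covered by balls of radii $\rho_1,\dots,\rho_q$, then every bag $B$ satisfies $\ell(B)=\Oh_H\bigl(\sqrt{\rho_1^2+\dots+\rho_q^2}\bigr)$.
\end{theorem}

\begin{corollary}
Theorem~\ref{thm:main-d} holds for $H$-minor-free graphs for every fixed apex graph $H$, with constants depending on $d$ and $H$.
\end{corollary}

\begin{proof}
Given $w$ and $\mu$, put $\ell(v)=\lceil n\,c_w(v)\rceil\le n$. By~\eqref{eq:decay}, each tree $T$ of Lemma~\ref{lem:forest} lies in the ball of radius $2\cdot4^dn\,r(T)+|V(T)|$ around its root. The vector of these radii has Euclidean norm at most $(2\cdot4^d+1)n$. So Theorem~\ref{thm:mpw} gives, in polynomial time, a tree decomposition in which every bag $B$ has $c_w(B)\le\ell(B)/n=\Oh_{d,H}(1)$. Every tree decomposition has a bag that is a $\mu$-balanced separator, and we can find one by trying them all. Thus Theorem~\ref{thm:cheap} holds for this class with some $\gamma=\Oh_{d,H}(1)$.
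\end{proof}

\end{document}
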